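\documentclass{amsart}
\usepackage{amsmath, amssymb, latexsym}
\title{Bounding Betti numbers of graded ideals by the number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\K}{\Gamma}
\newcommand{\field}{{\bf k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1: \ }}
\def\endproof{\hfill$\square$\medskip}

\begin{document}

\begin{abstract}
We prove that every graded ideal satisfies the colex lower bound of Nagel and Reiner up to a factor that depends only on the degree of the generators and the homological degree. The dependence on the homological degree cannot be removed, even for monomial ideals.
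\end{abstract}


\maketitle

\section{Introduction and preliminaries}
How small a minimal free resolution can be is an old question of commutative algebra. Most work on it measures an ideal by its height, following the Buchsbaum--Eisenbud--Horrocks conjecture (see \cite{Walker} and the survey \cite{BG}). Nagel and Reiner \cite{NR} proposed to measure an ideal by the number and degree of its generators instead, and they singled out a candidate for the minimum among monomial ideals. We show that their candidate gives the correct order of magnitude of each Betti number among all graded ideals.

We first fix notation. Let $S$ be a standard graded polynomial ring, in any finite number of variables, over a field $\field$. Modules are finitely generated and graded, and ideals are graded and proper. We write $\beta_i(M)=\dim_\field \operatorname{Tor}_i^S(M,\field)$ and $\beta(M)=\sum_i\beta_i(M)$. Thus $\beta_0(I)$ counts the minimal generators of an ideal $I$, and $\beta_i(I)=\beta_{i+1}(S/I)$.

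Given positive integers $d$ and $g$, define the real number $q\geq 0$ by
$$g=\binom{d+q}{d}.$$
For fixed $d$ we have $q\sim (d!\,g)^{1/d}$. Order the $d$-subsets of $\{1,2,\ldots\}$ \textit{colexicographically}, so that $u$ precedes $v$ when the largest element of their symmetric difference lies in $v$. Let $J$ be the squarefree monomial ideal generated by the first $g$ of them. With $m(u)=\max(u)-d$, we have (see \cite{AHH}, \cite{NR})
\begin{equation}
\label{colex}
\beta_i(J)=\sum_u\binom{m(u)}{i},
\end{equation}
where $u$ runs over the generators of $J$. The $d$-sets with $m(u)\leq j$ are the first $\binom{d+j}{d}$. Hence $\beta_i(J)=\frac{d}{d+i}\,g\binom{q}{i}$ when $q$ is an integer. For fixed $d$ and $i$, the order of $\beta_i(J)$ is $g^{1+i/d}$, and that of $\beta(J)$ is $q^{d-1}2^q$. An ideal $I$ with $g$ minimal generators, all of degree $d$, satisfies the \textit{colex lower bound} if $\beta_i(I)\geq\beta_i(J)$ for all $i$.

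Question 1.1 of \cite{NR} asks when a monomial ideal satisfies this bound. It holds for ideals with a linear resolution \cite{Romer}, for the families studied in \cite{NR}, and, by a theorem of Goff \cite{Goff}, for edge ideals of bipartite graphs. It fails for the $5$-cycle \cite[Remark 4.5]{NR}. The general bounds that we know of are much weaker. The projective dimension of $S/I$ is at least $q+1$, so for monomial $I$ a theorem of Brun and R\"omer \cite{BR} gives a lower bound on $\beta_i(I)$ of order $g^{(i+1)/d}$. For arbitrary $I$ one has the syzygy theorem \cite{EG}, whose bounds are linear in the projective dimension. Our main result is the following.

\begin{theorem}
\label{main}
Let $I$ be a graded ideal with $g$ minimal generators of degree at most $d$, and possibly others of higher degree.
\begin{enumerate}
\item[(a)] If $1\leq i\leq q$, then
$$\beta_i(I)\ \geq\ \frac{d}{d+i}\;g\left(\frac{q-i}{d+i}\right)^{i}.$$
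\item[(b)] There is a constant $\kappa(d,i)>0$, depending only on $d$ and $i$, such that $\beta_i(I)\geq\kappa(d,i)\,\beta_i(J)$. If $i\leq q/2$, then $\beta_i(I)\geq(17(d+1))^{-i}\beta_i(J)$.
\end{enumerate}
\end{theorem}

So for fixed $d$ and $i$, the least possible $i$-th Betti number of an ideal with $g$ generators of degree $d$ has order exactly $g^{1+i/d}$. Nothing is assumed about the height, the regularity, the number of variables, or the field. In the same generality, the total Betti number is exponential in $q$.

\begin{theorem}
\label{total}
There is a constant $\kappa(d)>0$ such that every ideal $I$ as in Theorem \ref{main} satisfies $\beta(I)\geq\kappa(d)\,e^{q/2}/(q+1)$.
\end{theorem}

We deduce both theorems from inequalities for modules, and we show that those are asymptotically sharp, including the base $e^{1/2}$. For monomial ideals we prove two more results. The first is uniform in $d$. The second shows that $\kappa(d,i)$ has to depend on $i$, and that the colex bound can fail by an unbounded factor even for the sum of the Betti numbers.

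\begin{theorem}
\label{half}
If $I$ is minimally generated by $g$ monomials of degree at most $d$, then $\beta_1(I)\geq\frac12\beta_1(J)$.
\end{theorem}

\begin{theorem}
\label{counter}
Suppose that $\field$ has characteristic zero. For every $d\geq3$ and $\epsilon>0$, there is a squarefree monomial ideal $I$ generated in degree $d$ with $\beta(I)<\epsilon\,\beta(J)$.
\end{theorem}

Our main tool is Boij--S\"oderberg theory. For $M\neq0$ generated in degree $0$, the \textit{normalized Betti table} of $M$ is its table of graded Betti numbers divided by $\beta_0(M)$, and we put $b_k(M)=\beta_k(M)/\beta_0(M)$. For integers $0<a_1<\cdots<a_\ell$ with $\ell\geq0$, the \textit{pure diagram} $D=D(a_1,\ldots,a_\ell)$ has the entry $1$ in position $(0,0)$, the entry
\begin{equation}
\label{pure}
b_k(D)=\prod_{1\leq j\leq\ell,\ j\neq k}\frac{a_j}{|a_j-a_k|}
\end{equation}
in position $(k,a_k)$ for $1\leq k\leq \ell$, and zeros elsewhere.

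\begin{theorem}
\label{BS}
\cite{ES}, \cite{BS}. The normalized Betti table of a nonzero module generated in degree $0$ is a convex combination of pure diagrams. Conversely, every pure diagram is the normalized Betti table of a module over some polynomial ring over $\field$.
\end{theorem}

The use of Theorem \ref{BS} for lower bounds is due to Erman \cite{Erman}; see also \cite{BW}. These papers bound Betti numbers in terms of the height, and they assume small regularity in order to restrict the pure diagrams that occur. Our inequalities hold for every pure diagram. We also note that for $i=1$ and generators of a single degree, a bound of the order given in Theorem \ref{main} follows from the classical Hilbert series argument of Golod and Shafarevich \cite{GS}.

Finally, let $\K$ be a simplicial complex with Stanley--Reisner ideal $I_\K$. We write $\K[W]$ for the subcomplex induced on $W$, and $\tilde\beta(\K)$ for the total dimension of the reduced homology of $\K$ over $\field$. Hochster's formula \cite[Theorem II.4.8]{St96} gives
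\begin{equation}
\label{hochster}
\beta(I_\K)=\sum_{W\neq\emptyset}\tilde\beta(\K[W]).
\end{equation}

\section{Lower bound on individual Betti numbers}
Fix $d,i\geq1$. For a module $M\neq 0$ generated in degree $0$, let $\gamma(M)$ be the number of its minimal relations of degree at most $d$, divided by $\beta_0(M)$. This is a linear function of the normalized Betti table. On a pure diagram $D$ it equals $b_1(D)$ if $\ell\geq1$ and $a_1\leq d$, and it equals $0$ otherwise. For $\gamma\geq0$ put
$$\mu=\left(\gamma\Big/\binom{d+i}{d}\right)^{1/d},\qquad F(\gamma)=\frac{d}{d+i}\,\gamma\,\max(\mu-1,0)^i.$$

\begin{proposition}
\label{module}
We have $b_{i+1}(M)\geq F(\gamma(M))$. Moreover, $b_{i+1}(M)>0$ if $\gamma(M)>\binom{d+i-1}{d}$.
\end{proposition}

\proof For $\mu>1$, the derivative of $F$ is $\frac{d}{d+i}\left((\mu-1)^i+\frac id\mu(\mu-1)^{i-1}\right)$, which is positive and increasing. So $F$ is convex. By Theorem \ref{BS}, it suffices to prove both statements for a pure diagram $D=D(a_1,\ldots,a_\ell)$ with $\ell\geq1$ and $a:=a_1\leq d$. Write $\gamma=\gamma(D)=\prod_{j\geq2}a_j/(a_j-a)$, and note that $a_j\geq a+j-1$.

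If $\ell\leq i$, then $\gamma\leq\binom{a+i-1}{i-1}\leq\binom{d+i-1}{d}$. This proves the second statement, and it shows that $F(\gamma)=0$ in this case.

Now let $\ell\geq i+1$. Put $r=a_{i+1}-a\geq i$, and define $\lambda\geq1$ by
$$\lambda^a=\prod_{j>i+1}\left(1-\frac{a}{a_j}\right)^{-1}.$$
The factors of $\gamma$ with $2\leq j\leq i+1$ have product at most $\binom{a+i}{i}$. Therefore
\begin{equation}
\label{gammabound}
\gamma\leq\binom{a+i}{i}\lambda^a.
\end{equation}
Next consider formula (\ref{pure}) for $b_{i+1}(D)$. The factors with $j\leq i$ satisfy
$$\prod_{j=1}^{i}\frac{a_j}{a_{i+1}-a_j}\ \geq\ \prod_{j=1}^i\frac{a+j-1}{r-j+1}\ =\ \binom{a+i-1}{i}\Big/\binom ri.$$
For $j>i+1$, Bernoulli's inequality gives $1-a_{i+1}/a_j\leq(1-a/a_j)^{(a+r)/a}$. So the remaining factors have product at least $\lambda^{a+r}$. By the binomial theorem, $\lambda^r\geq\binom ri(\lambda-1)^i$. Together with (\ref{gammabound}), this yields
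$$b_{i+1}(D)\ \geq\ \binom{a+i-1}{i}\lambda^a(\lambda-1)^i\ \geq\ \frac{a}{a+i}\,\gamma\,(\lambda-1)^i.$$
We may assume that $\mu\geq1$. By (\ref{gammabound}), $\lambda^a\geq\mu^d$, and so $\lambda-1\geq\mu^{d/a}-1\geq\frac da(\mu-1)$. Since $\frac{a}{a+i}\left(\frac da\right)^i\geq\frac{d}{d+i}$, the result follows.
\endproof

\proofof{Theorem \ref{main}} Apply Proposition \ref{module} to $M=S/I$, for which $\gamma(M)=g$. If $1\leq i\leq q$, then
$$\mu^d=\prod_{j=1}^d\frac{q+j}{i+j}\geq\left(\frac{q+d}{i+d}\right)^d.$$
Hence $\mu-1\geq(q-i)/(d+i)$, which proves (a).

Part (b) is trivial for $i=0$. Let $1\leq i\leq q/2$. By (\ref{colex}),
\begin{equation}
\label{colexupper}
\beta_i(J)\leq g\binom{\lceil q\rceil}{i}\leq g\left(\frac{e\lceil q\rceil}{i}\right)^i.
\end{equation}
We have $\frac{d}{d+i}\geq2^{-i}$, $\frac{q-i}{\lceil q\rceil}\geq\frac13$, and $\frac{i}{d+i}\geq\frac1{d+1}$. So (a) gives $\beta_i(I)\geq(6e(d+1))^{-i}\beta_i(J)$, and $6e<17$.

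For fixed $d$ and $i$, only finitely many values of $g$ have $q<2i$. For these it is enough to know that $\beta_i(J)>0$ implies $\beta_i(I)>0$. By (\ref{colex}), $\beta_i(J)>0$ means $g>\binom{d+i-1}{d}$, so the second statement of Proposition \ref{module} applies.
\endproof

Proposition \ref{module} is asymptotically sharp. Fix $\mu>1$, and take a module whose pure diagram has degrees $d,d+1,\ldots,d+i,N+1,N+2,\ldots,\lfloor\mu N\rfloor$. For fixed $x$, the product of $y/(y-x)$ over $N<y\leq\mu N$ tends to $\mu^x$ as $N\to\infty$. By (\ref{pure}), $\gamma$ tends to $\binom{d+i}{d}\mu^d$ and $b_{i+1}$ tends to $\binom{d+i-1}{i}\mu^{d+i}$. The ratio $b_{i+1}/F(\gamma)$ thus tends to $(\mu/(\mu-1))^i$, which is close to $1$ for large $\mu$.

\section{Lower bound on the total Betti number}
In this section $\gamma(M)$ counts only the minimal relations of degree exactly $d$, again divided by $\beta_0(M)$. We put $P(M)=(d!\,\gamma(M))^{1/d}$ and $b(M)=\sum_{k\geq1}b_k(M)$. Implied constants depend only on $d$.

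\begin{proposition}
\label{moduletotal}
There is $\kappa>0$, depending only on $d$, such that $b(M)\geq\kappa\,e^{P}{}^{/2}/P$ whenever $P=P(M)\geq1$.
\end{proposition}

The proof averages the logarithm of a rational function against a suitable measure. For $A>0$, let $\nu_A$ be the distribution of $w=A/\sin^2(\theta/2)$, where $\theta\in(0,\pi)$ has density $(1-\cos\theta)/\pi$. For $y>0$ put
$$V(y)=-\int\log\left|1-\frac wy\right|d\nu_A(w).$$

\begin{lemma}
\label{potential}
For $y\geq A$ we have $V(y)=2A/y$. On $(0,A]$ the function $V$ is increasing, and $\int_0^AV(y)\,dy=2A(1-\log4)$.
\end{lemma}

\proof Put $x=1-2A/y$, so that $1-w/y=(x-\cos\theta)/(1-\cos\theta)$. Then $V(y)=G(1)-G(x)$, where
$$G(x)=\frac1\pi\int_0^\pi\log|x-\cos\theta|\,(1-\cos\theta)\,d\theta.$$
We use the standard expansions
\begin{align*}
\log|\cos\phi-\cos\theta|&=-\log2-2\sum_{k\geq1}\frac{\cos k\phi\,\cos k\theta}{k},\\
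\log(\cosh\tau+\cos\theta)&=\tau-\log2-2\sum_{k\geq1}\frac{(-e^{-\tau})^k\cos k\theta}{k}\qquad(\tau\geq0).
\end{align*}
If $y\geq A$, then $|x|\leq1$, and the first gives $G(x)=x-\log2$. So $V(y)=2A/y$. If $y\leq A$, write $x=-\cosh\tau$, that is, $y=4Ae^{-\tau}/(1+e^{-\tau})^2$. The second expansion gives $V(y)=1-\tau+e^{-\tau}$, which increases with $y$. Integration by parts shows that
$$\int_0^AV(y)\,dy=2A-4A\int_0^\infty\frac{e^{-\tau}}{1+e^{-\tau}}\,d\tau=2A-4A\log2.$$
\endproof

\proofof{Proposition \ref{moduletotal}} Since $b(M)\geq\gamma(M)$, we may assume that $P\geq8d$. Let $\|w\|$ be the distance from $w$ to the nearest integer. The mean of $\log(1/\|w\|)$ over any interval of length at least $1$ is less than $4$. For fixed $\theta$, the point $A/\sin^2(\theta/2)$ sweeps out such an interval as $A$ runs over $[P/4,P/4+1]$. So we can fix $A$ in this range with $\int\log(1/\|w\|)\,d\nu_A\leq4$.

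Let $D=D(a_1,\ldots,a_\ell)$ be a pure diagram with $a_1=d$. By (\ref{pure}), we have the partial fraction expansion
$$\prod_{j=1}^\ell\frac{a_j}{a_j-w}=\sum_{k=1}^\ell(-1)^{k-1}b_k(D)\,\frac{a_k}{a_k-w}.$$
For $w\geq1$, the right side is at most $b(D)\cdot2w/\|w\|$ in absolute value. Take logarithms and integrate against $\nu_A$. Since $\int\log w\,d\nu_A=\log A+O(1)$, we obtain
\begin{equation}
\label{upperV}
\sum_{j=1}^\ell V(a_j)\leq\log b(D)+\log A+O(1).
\end{equation}

To bound the left side from below, put $\psi(y)=\frac{2A}{d}\log\frac{y}{y-d}$ for $y>d$. Then $\sum_{j\geq2}\psi(a_j)=\frac{2A}d\log\gamma(D)$, and by Lemma \ref{potential},
$$V(y)\leq\frac{2A}{y}\leq\psi(y)\leq\frac{2A}{y-d}.$$
As $V-\psi\leq0$, its sum over $a_2,\ldots,a_\ell$ is at least its sum over all integers $y>d$. Hence
$$\sum_{j=1}^\ell V(a_j)\ \geq\ \frac{2A}d\log\gamma(D)+\sum_{d\leq y\leq A}V(y)-\sum_{d<y\leq A}\psi(y)-\sum_{y>A}(\psi(y)-V(y)).$$
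The first sum on the right is at least $2A(1-\log4)-2d-2$, because $V$ is increasing and at most $2$ on $(0,A]$. The second equals $\frac{2A}d\log\binom{\lfloor A\rfloor}{d}$, which is at most $\frac{2A}d\log(A^d/d!)$. The third is at most $2A\sum_{y>A}\left(\frac1{y-d}-\frac1y\right)\leq4d$, since $A\geq2d$. With (\ref{upperV}), we conclude that
$$b(D)\ \geq\ \frac{\kappa'}{A}\left(\frac{e}{4A}\right)^{2A}\big(d!\,\gamma(D)\big)^{2A/d}$$
for a constant $\kappa'>0$ depending only on $d$.

This inequality also holds for the other pure diagrams, since they have $\gamma(D)=0$. Its right side is convex in $\gamma(D)$, so by Theorem \ref{BS} it holds for $M$. That is, $b(M)\geq\frac{\kappa'}{A}\left(\frac{eP}{4A}\right)^{2A}$. Finally, $e^{2A}\geq e^{P/2}$ and $(P/4A)^{2A}\geq(1-1/A)^{2A}\geq1/16$.
\endproof

\proofof{Theorem \ref{total}} We may assume that $g$ is large. Let $g_a$ be the number of minimal generators of $I$ of degree $a$, and let $Q=(d!\,g)^{1/d}\geq q+1$. If $(a!\,g_a)^{1/a}\geq Q$ for some $a<d$, apply Proposition \ref{moduletotal} to $S/I$ with $a$ in place of $d$. Otherwise $g_d\geq g-O(Q^{d-1})$, so that $(d!\,g_d)^{1/d}\geq Q-O(1)$, and we apply it with $d$.
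\endproof

The exponent in Proposition \ref{moduletotal} is best possible.

\begin{proposition}
\label{sharp}
There are modules $M$ with $P=P(M)$ arbitrarily large and $b(M)\leq e^{(1/2+o(1))P}$.
\end{proposition}

\proof Let $A$ be a large integer, and put
$$\delta(y)=\int_0^{\min(A,y)}\frac{dt}{\pi\sqrt{t(y-t)}}.$$
Then $\delta(y)=1$ for $y\leq A$, and $\delta(y)=\frac2\pi\arcsin\sqrt{A/y}$ for $y\geq A$. In particular $\int_A^\infty\delta(y)\,dy/y=\log4$. For $x>0$, exchange the order of integration, substitute $y=t(1+v^2)$, and use $\int_0^\infty\log|1+c/v^2|\,dv=\pi\operatorname{Re}\sqrt c$. This gives
\begin{equation}
\label{Ubound}
\int_0^\infty\delta(y)\log\frac{y}{|y-x|}\,dy=\int_0^A\left(2-2\operatorname{Re}\sqrt{1-x/t}\right)dt\leq2A.
\end{equation}

Define $y_j$ by $\int_0^{y_j}\delta=j$. Then $y_j=j$ for $j\leq A$, and $y_{j+1}\geq y_j+1$ for all $j$. Let $M$ be a module with the pure diagram whose degrees are the $\lceil y_j\rceil$ with $d\leq y_j\leq A^2$. By (\ref{pure}),
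$$\log\gamma(M)=\log\binom Ad+d\log4+o(1),$$
and so $P=(4+o(1))A$.

Fix $k$. Since $\lceil y_j\rceil\leq(1+\frac1j)y_j$ and $|y_j-y_k|\leq(1+\frac1{|j-k|})\,|\lceil y_j\rceil-\lceil y_k\rceil|$, the Betti number (\ref{pure}) in degree $\lceil y_k\rceil$ is at most $A^{O(1)}\exp\sum_{j\neq k}f(y_j)$, where $f(y)=\log(y/|y-y_k|)$. The function $f$ increases on $(0,y_k)$, and it is positive and decreasing on $(y_k,\infty)$. Therefore $\sum_{j\neq k}f(y_j)\leq\int_d^\infty f\delta$, which is at most $2A+O(\log A)$ by (\ref{Ubound}). There are at most $A^2$ values of $k$, so $b(M)\leq A^{O(1)}e^{2A}$.
\endproof

\section{Bounds on monomial ideals}
The proof of Theorem \ref{half} uses the set-pair inequality of Bollob\'as \cite{Bollobas}: if $(A_k,B_k)$, $1\leq k\leq N$, are pairs of disjoint sets with $|A_k|\leq a$, $|B_k|\leq b$, and $A_k\cap B_l\neq\emptyset$ for $k\neq l$, then $N\leq\binom{a+b}{a}$.

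\proofof{Theorem \ref{half}} By polarization we may assume that $I$ is squarefree, and we identify generators with their supports. The first syzygies of $I$ are generated by the binomial syzygies between pairs of generators. Choose a minimal generating set among these. It forms a graph on the generators with $\beta_1(I)$ edges.

Let $u$ be a generator, and let $I'$ be generated by the others. The coefficients of $u$ in all syzygies form the ideal $I':u$. So $I':u$ is generated by the monomials $v/\gcd(u,v)$, where $v$ is a neighbor of $u$. Choose one variable from each of these monomials, and let $B_u$ be the set chosen. Then $B_u\cap u=\emptyset$, and $|B_u|$ is at most the valence of $u$. Every generator $v\neq u$ meets $B_u$, because $v/\gcd(u,v)\in I':u$. Hence at most $\binom{d+j}{d}$ generators have valence at most $j$. Summing the valences and using (\ref{colex}), we get
$$2\beta_1(I)\ \geq\ \sum_{j\geq0}\max\left(g-\binom{d+j}{d},\,0\right)\ =\ \beta_1(J).$$
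\endproof

\begin{corollary}
\label{linear}
Let $I$ be minimally generated by $g$ monomials of degree $d$, and suppose that its first syzygies are linear. Then $\beta_i(I)\geq25^{-i}\beta_i(J)$ for all $i\leq q/8$.
\end{corollary}

\proof Assume that $i\geq2$, and let $k=\lfloor q\rfloor\geq8i$. The mean of $m(u)$ over the generators of $J$ is at least $\frac{d}{d+1}k$. So Theorem \ref{half} gives $\gamma:=\beta_1(I)/g\geq k/4\geq2i$. Proposition \ref{module}, applied to the module $I(d)$ with relations of degree $1$, gives $\beta_i(I)\geq g\frac\gamma i\left(\frac\gamma i-1\right)^{i-1}\geq g(k/8i)^i$. Now compare with (\ref{colexupper}), using $\lceil q\rceil\leq 9k/8$ and $9e<25$.
\endproof

We turn to Theorem \ref{counter}. Fix $d\geq3$. The letter $C$ denotes constants that depend only on $d$, and homology may be taken with real coefficients. We call sets of size $d-1$ \textit{ridges} and faces of size $d$ \textit{facets}. The idea, borrowed from sparse erasure codes, is to build a complex that becomes nearly acyclic after a few random vertices are deleted.

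\begin{proposition}
\label{complex}
For every sufficiently small $\eta>0$ and every sufficiently large prime $n$, there is a $(d-1)$-dimensional complex $T$ on $[n]$ with the following properties.
\begin{enumerate}
\item[(i)] Every minimal non-face of $T$ has $d$ elements.
\item[(ii)] $T$ has at most $(1+5\eta)\binom{n}{d-1}$ facets.
\item[(iii)] If $U\subseteq[n]$ contains each vertex independently with probability $1-\eta$, then $\E\,\tilde\beta(T[U])\leq C\eta^dn^{d-1}$.
\end{enumerate}
\end{proposition}

\proofof{Theorem \ref{counter}} Let $s$ be large, and take $T$ as in Proposition \ref{complex} with $\eta=2^{-s}$ and $n$ large in terms of $s$. Let $\K$ be the complex on $[n]\times[s]$ whose faces are the sets that project onto faces of $T$, and let $I=I_\K$. By (i), $I$ is generated in degree $d$, with $s^d$ generators for each $d$-element non-face of $T$. By (ii),
$$\left(q+\tfrac{d+1}2\right)^d\ \geq\ d!\,g\ \geq\ s^d\left(n^d-d\left(\tfrac{d+1}2+5\eta\right)n^{d-1}-O(n^{d-2})\right).$$
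Thus $q\geq sn-s(d+1)/2-C$. The ideal $J$ has $\binom{\lfloor q\rfloor+d-1}{d-1}$ generators with $m(u)=\lfloor q\rfloor$, so (\ref{colex}) gives
$$\beta(J)\geq C^{-1}\,2^{sn}\,\eta^{(d+1)/2}\,n^{d-1}.$$

Let $W\subseteq[n]\times[s]$ have projection $U$. If two vertices of $W$ have the same projection, then the link of one in $\K[W]$ is a cone with the other as apex, and deleting it preserves the homotopy type. Hence $\K[W]\simeq T[U]$. When $W$ is uniformly random, $U$ is distributed as in (iii). So (\ref{hochster}) gives $\beta(I)\leq C\,2^{sn}\eta^dn^{d-1}$. The ratio $\beta(I)/\beta(J)$ is at most $C\eta^{(d-1)/2}$, which tends to $0$ as $s\to\infty$.
\endproof

To prove Proposition \ref{complex}, we use the local method for bounding ranks developed by Bordenave, Lelarge, and Salez \cite{BLS} and, for simplicial complexes, by Linial and Peled \cite{LP}. For a ridge $R$ of a finite complex $X$, let $p(R,X)$ be the maximum of $\varphi(R)^2$ over the real $(d-2)$-cocycles $\varphi$ of $X$ with Euclidean norm at most $1$. These numbers are the diagonal entries of the orthogonal projection onto the space of cocycles. Their sum is therefore the dimension $z(X)$ of that space. Restricting cocycles shows that $p(R,X)\leq p(R,X')$ for every subcomplex $X'$ that contains $R$.

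We define a random tree of facets with $d+1$ colors. Put $\rho_1=\cdots=\rho_d=1-\eta$ and $\rho_{d+1}=d\eta$. To \textit{attach} a facet of color $j$ to a ridge $R$ is to add a new vertex $c$ and the facet $R\cup\{c\}$. The $d-1$ new ridges receive the color $j$. Start from an uncolored root ridge $R_0$. In each generation, for every newly created ridge and every color $j$ other than its own, independently attach a facet of color $j$ with probability $\rho_j$. Let $\T_L$ be the complex obtained after $L$ generations.

\begin{lemma}
\label{tree}
If $\eta$ is sufficiently small, then $\lim_{L\to\infty}\E\,p(R_0,\T_L)\leq C\eta^d$.
\end{lemma}

\proof For a ridge $R$, consider $p(R,\cdot)$ on the part of $\T_L$ grown from $R$. It decreases with $L$; let $x(R)$ be its limit. On a finite tree, $1/p(R,\cdot)$ is the least squared norm of a cocycle with $\varphi(R)=1$. Each facet imposes one linear condition with coefficients $\pm1$, and the minimum of $\sum_k\varphi_k^2/p_k$ subject to $\sum_k\pm\varphi_k=1$ is $1/\sum_kp_k$. Passing to the limit, with $1/0=\infty$, we get
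\begin{equation}
\label{recursion}
\frac1{x(R)}=1+\sum_\tau\frac1{\Sigma_\tau}.
\end{equation}
Here $\tau$ runs over the facets attached to $R$, and $\Sigma_\tau$ is the sum of the values of $x$ on the other $d-1$ ridges of $\tau$.

Write $x=x(R_0)$, and let $t_j$ be the probability that a ridge of color $j$ has a positive value. By (\ref{recursion}),
$$\Pr(x>0)=\prod_{j=1}^{d+1}\left(1-\rho_j(1-t_j)^{d-1}\right),$$
and $t_j$ is the same product with the $j$-th factor omitted. By symmetry $t_1=\cdots=t_d=:t$, and so
$$t_{d+1}=Y:=\left(1-(1-\eta)(1-t)^{d-1}\right)^d.$$

For a facet $\tau$ attached to $R_0$, let $\xi_\tau$ be the value that $x$ would have without $\tau$. Then $x>0$ exactly when $\xi_\tau>0$ and $\Sigma_\tau>0$. On the event $x>0$, (\ref{recursion}) gives
$$1-x=\sum_\tau\frac{x}{\Sigma_\tau}=\sum_\tau\frac{\xi_\tau}{\xi_\tau+\Sigma_\tau}.$$
Condition on the presence of the facet $\tau$ of color $j$. Then $\xi_\tau$ and the $d-1$ summands of $\Sigma_\tau$ are independent and identically distributed, and each is positive with probability $t_j$. Let $h(t)$ be the probability of at least two successes in $d$ independent trials with success probability $t$. By symmetry among these $d$ variables, the term of $\tau$, taken to be $0$ when $x=0$, has conditional expectation $h(t_j)/d$. Therefore
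\begin{align*}
\E\,x&=\Pr(x>0)-\sum_j\rho_j\,h(t_j)/d\\
&=Y-(1-\eta)h(t)-\eta\left(dY(1-Y)^{d-1}+h(Y)\right).
\end{align*}
The last parenthesis equals $1-(1-Y)^d\geq Y$, so $\E\,x\leq(1-\eta)(Y-h(t))$.

It remains to show that $Y-h(t)\leq C\eta^d$ for all $t\in[0,1]$, where $Y$ is now regarded as a function of $t$ and $\eta$. We consider three cases, separated by a small constant $t_0>0$ that depends only on $d$.

Case 1: $t\leq t_0$. Here $Y\leq(\eta+dt)^d\leq(2\eta)^d+(2dt)^d$ and $h(t)\geq t^2$. Since $d\geq3$, we get $Y-h(t)\leq(2\eta)^d$.

Case 2: $v:=1-t\leq t_0$. Here $h(t)=1-dv^{d-1}+(d-1)v^d$ and $Y\leq1-d(1-\eta)v^{d-1}+\binom d2v^{2d-2}$. Since $d\geq3$, we get $Y-h(t)\leq d\eta v^{d-1}-v^d\leq(d\eta)^d$.

Case 3: $t_0\leq t\leq1-t_0$. Let $A_k$ be the event that some trial other than the $k$-th succeeds, so that $h(t)=\Pr(A_1\cap\cdots\cap A_d)$. Harris's inequality \cite{Harris} says that increasing events are positively correlated. Thus $h(t)\geq\Pr(A_1\cap A_2)\prod_{k\geq3}\Pr(A_k)$. Also $\Pr(A_1\cap A_2)>\Pr(A_1)\Pr(A_2)$, because $(1-t)^d>(1-t)^{2d-2}$. Hence $h(t)>(1-(1-t)^{d-1})^d$, which is the value of $Y$ at $\eta=0$. By compactness, $Y<h(t)$ throughout this range when $\eta$ is small.
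\endproof

\proofof{Proposition \ref{complex}} We take a union of randomly relabeled sum complexes \cite{LMR}. Let $\sigma_1,\ldots,\sigma_{d+1}$ be independent uniformly random bijections $[n]\to\mathbb Z/n$. A $d$-set has color $j$ if the values of $\sigma_j$ on it add up to $0$. A ridge lies in at most one $d$-set of each color, so there are at most $\frac1d\binom n{d-1}$ sets of each color. Let $T_0$ consist of all sets of size less than $d$, all $d$-sets with a color $j\leq d$, and each $d$-set of color $d+1$ independently with probability $d\eta/(1-\eta)$.

Fix $L$ and a ridge $R_0$. Explore $L$ generations from $R_0$ as in the definition of $\T_L$, but always use every permitted color. The vertex $c$ added to a ridge $R$ in color $j$ is the one with $\sigma_j(c)=-\sum_{a\in R}\sigma_j(a)$. We claim that with probability $1-O(1/n)$, where the constant depends on $d$ and $L$, all the vertices encountered are distinct.

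Reveal the values $\sigma_j(c)$ as the vertices are encountered. Call a vertex \textit{$j$-free} if it was not added in color $j$. As long as there has been no repetition, the $\sigma_j$-value of a new $j$-free vertex is uniform among the unused values. At a cost of $O(1/n)$ in probability, we may treat these values as independent uniform variables $y_c$. The $\sigma_j$-value of each vertex is then a linear form in them with bounded integer coefficients. Since $n$ is a large prime, it suffices to show that distinct vertices of the abstract tree have distinct forms.

Order the vertices by time of creation, and argue by induction. A $j$-free vertex $c$ has the form $y_c$. If $c$ is added to $R$ in color $j$, then the youngest vertex $b$ of $R$ is $j$-free. So the youngest variable in the form of $c$ is $y_b$, and its coefficient is $-1$. Suppose that another vertex $c'$ is added in color $j$ to a ridge $R'$ with the same youngest vertex $b$. Then $R$ and $R'$ are two ridges of the facet that created $b$, and they differ in one vertex each. The forms of $c$ and $c'$ differ by the difference of the forms of these two older vertices, which is nonzero by induction. This proves the claim.

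Suppose that $R_0\subseteq U$ and that there is no repetition. Then each explored facet of color $j$ extends the tree inside $T_0[U]$ with probability at least $\rho_j$, by independent choices. So $T_0[U]$ contains a copy of $\T_L$ rooted at $R_0$. By Lemma \ref{tree}, with $L$ large in terms of $\eta$ and then $n$ large,
$$\E\,z(T_0[U])\leq\binom{n}{d-1}\left(\E\,p(R_0,\T_L)+O(1/n)\right)\leq C\eta^dn^{d-1}.$$

If $U\neq\emptyset$, then $X=T_0[U]$ has reduced homology only in dimensions $d-2$ and $d-1$. The first has dimension at most $z(X)$. The second has dimension $z(X)+f_{d-1}-f_{d-2}$, where $f_{d-1}$ and $f_{d-2}$ count the facets and ridges of $X$. In expectation $T_0$ has at most $\binom{n}{d-1}/(1-\eta)$ facets, so
$$\E f_{d-1}\leq(1-\eta)^{d-1}\binom n{d-1}=\E f_{d-2}.$$
Hence $\E\,\tilde\beta(T_0[U])\leq C\eta^dn^{d-1}$, where the expectation is over both $T_0$ and $U$.

Finally, call a $(d+1)$-set \textit{hollow} if all its $d$-subsets are facets of $T_0$. Suppose that $R_0\cup\{c,c'\}$ is hollow, and let $a\in R_0$. The exploration from $R_0$ meets $c'$ in the first generation, and it meets $c'$ again from the ridge $(R_0-\{a\})\cup\{c\}$ in the second. By the claim, the expected number of ridges in hollow sets is $O(n^{d-2})$, and the same then holds for facets. Obtain $T$ from $T_0$ by deleting all facets that lie in hollow sets. Then $T$ satisfies (i). Each deletion changes $\tilde\beta$ of any induced subcomplex by at most $1$, so the bound on $\E\,\tilde\beta$ persists. By Markov's inequality, (iii) fails with probability at most $1/2$ once $C$ is doubled. Markov's inequality for the number of facets of color $d+1$ shows that (ii) fails with probability at most $1/4$. So some $T$ has all three properties.
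\endproof

\section{Remarks and conclusions}
For an ideal of height $c$, the Buchsbaum--Eisenbud--Horrocks conjecture predicts that $\beta_i(I)\geq\binom c{i+1}$. The syzygy theorem gives a bound linear in $c$, and \cite{Erman} gives the conjectured bound when the regularity is small. When the degrees of the generators are bounded, Theorem \ref{main} gives a superlinear bound with no condition on the regularity. It also allows any one Betti number to replace the number of generators in Stillman's conjecture.

\begin{corollary}
Fix $d$ and $i\geq1$, and let $I$ be generated in degrees at most $d$.
\begin{enumerate}
\item[(a)] If $I$ has height $c>i$, then $\beta_i(I)\geq\kappa\,c^{1+i/d}$, where $\kappa>0$ depends only on $d$ and $i$.
\item[(b)] The projective dimension of $I$ is bounded by a function of $d$, $i$, and $\beta_i(I)$.
\end{enumerate}
\end{corollary}

\proof Krull's height theorem gives $g\geq c$, so (a) follows from Theorem \ref{main} when $c$ is large. The remaining values of $c$ are covered by $\beta_i(I)\geq1$. For (b), Theorem \ref{main} bounds $g$ in terms of $d$, $i$, and $\beta_i(I)$. Ananyan and Hochster \cite{AH} bound the projective dimension in terms of $g$ and $d$.
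\endproof

We have not classified the ideals that satisfy the colex lower bound exactly, and we have not determined the best constants for ideals. In particular, there is a gap between the base $e^{1/2}$ in Theorem \ref{total} and the base $2$ of the colex ideal. The base $2$ is correct for monomial ideals by \cite{BR}, and for ideals of height at least $q$ in characteristic other than two by \cite{Walker}. Proposition \ref{sharp} shows that the gap cannot be narrowed by inequalities valid for all normalized Betti tables of modules.

\begin{problem}
For fixed $d$, does every ideal with $g$ minimal generators of degree $d$ satisfy $\beta(I)\geq2^{(1-o(1))q}$?
\end{problem}

Theorem \ref{half}, Corollary \ref{linear}, and Theorem \ref{counter} suggest two further questions.

\begin{problem}
Is there an absolute constant $\kappa>0$ such that $\beta_i(I)\geq\kappa^i\beta_i(J)$ for all $i\leq q/2$ and all monomial ideals $I$ generated in one degree? Is $\beta(I)/\beta(J)$ bounded away from zero on edge ideals of graphs?
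\end{problem}

\end{document}
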